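\documentclass[amsmath,amssymb,12pt,tightenlines,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\areg}{\alpha_{\rm reg}}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Learning by shortest walks in the weight space of the Ising perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random binary patterns are shown one at a time to an Ising perceptron with
$N$ synapses. Each pattern must be learned on arrival by single-weight flips,
and no flip may cause an earlier pattern to be misclassified. The random walks
proposed for this task by Huang and Zhou reach a constraint density that, in
simulations, decays as a power of $N$. We prove that a guided walk, computable
in polynomial time, learns $\alpha N$ patterns with probability tending to one
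for every $\alpha<\areg\approx0.7624$. This is the whole range in which a
polynomial-time algorithm is known when all patterns are given in advance. The
walk is also as short as possible. For every pattern it flips exactly the
minimum number of weights needed to classify that pattern alone, which is
asymptotically $\sqrt{N/(8\pi)}$ on average. On a longer stream of $O(N)$
patterns, the same walk keeps the latest $\alpha N$ correctly classified.
\end{abstract}

\maketitle

\section{Introduction}

The Ising perceptron is a single neuron with $N$ synaptic weights, each equal
to $\pm1$. It is a standard model of memory with discrete synapses
\cite{Engel}. The task is to choose the weights so that $M=\alpha N$ random
patterns are all classified correctly. Krauth and M\'ezard predicted that this
is possible up to the constraint density $\alpha_s\approx0.833$ \cite{KM}. The
prediction was proved subject to numerical conditions \cite{DS,BH}, and a
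computer-assisted verification of these has been reported \cite{Shmalo}.

Finding a solution is a separate matter. Typical solutions are isolated
\cite{HK,GL}, and algorithms appear to rely on rare connected clusters
\cite{Dense,ALS}. Message passing works well in simulations \cite{BZ,BBBZ}.
Polynomial-time algorithms were proved to succeed at $\alpha=0.005$ by Kim and
Roche \cite{KR} and at $\alpha=0.1$ by Li, Schramm and Zhou \cite{LSZ}. Huang,
Sellke and Sun characterized what can be achieved by algorithms with Lipschitz
dependence on Gaussian patterns \cite{HSS}. Building on this, Zhang and Sun
located the corresponding threshold at $\areg\approx0.7624$ and gave
polynomial-time algorithms for all $\alpha<\areg$ \cite{ZS}. They conjecture
that no polynomial-time algorithm does better. All these algorithms work on the
full set of patterns and only have to be right at the end. This is also true of
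the algorithms called online in Ref.~\cite{JL}, which receive the data one
synapse at a time.

A memory that is in use faces a harder task. Patterns arrive one by one, and
old ones must remain available while new ones are stored. Huang and Zhou
modelled this by a walk that stays in the solution space of the learned
patterns until it meets a configuration that also classifies the new one
\cite{HZ}. With random single-weight flips (SWF) they measured
$\alpha\approx0.36$ at $N=101$ and $0.17$ at $N=1001$. Double-weight flips gave
$0.63$ and $0.41$, or $0.80$ and $0.42$ when temporary forgetting was allowed.
In every variant the density fell roughly as $N^{-\gamma}$, with $\gamma$
between about $0.2$ and $0.35$. A later scheme with two coupled walkers, which
uses all the patterns, reached $0.475$ at $N=1001$ and also deteriorated with
$N$ \cite{HZ2}. We know of no earlier result showing that a positive density
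survives as $N\to\infty$ under the rules of Ref.~\cite{HZ}.

In this paper we show that the strictest of these rules, SWF without
forgetting, allows every $\alpha<\areg$ to be reached in polynomial time. Only
the choice among the permitted flips has to be changed. Moreover, each flip can
be chosen to move toward the current pattern, so that protecting the old
patterns costs no additional flips. The number $\areg$ and its value are taken
from Ref.~\cite{ZS}, and we do not raise the threshold of the unrestricted
problem. What is new is that it can be attained sequentially, without
forgetting, and with the least possible synaptic change.

Section~\ref{sec:problem} defines the problem and states the known results that
we use. Section~\ref{sec:walk} describes the learner. The theorem and its proof
are in Sec.~\ref{sec:results}, and Sec.~\ref{sec:disc} discusses its scope.

Several ingredients have earlier sources. Making the smallest update that
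corrects the current example is the principle of passive-aggressive learning
\cite{PA}. Fast binary synapses whose content is handed to slower ones appear
in models of memory consolidation \cite{AF,RF}, and rebuilding in the
background is a standard device for dynamic data structures \cite{OL}.
Following a stable algorithm along gradually resampled instances is a method
for proving hardness \cite{GKPX}, which we use here for construction. Repair by
a linear program followed by discrepancy rounding is as in
Refs.~\cite{LSZ,ZS}. Obtaining orderings from balanced signings is familiar
from the Steinitz problem \cite{HS}. Our passage from Gaussian to binary
patterns adapts low-degree learning \cite{LMN} and the invariance principle
\cite{MOO}.

\section{The sequential classification problem}
\label{sec:problem}

Let $N$ be odd and let $\xi^1,\dots,\xi^T$ be independent and uniform in
$\{\pm1\}^N$. The desired outputs are absorbed into the patterns, so that
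$J\in\{\pm1\}^N$ classifies pattern $\mu$ correctly when its field
$h^\mu=\xi^\mu\cdot J$ is positive. For a vector defined on only some of the
synapses, the dot product runs over those synapses.

In step $t$ the pattern $\xi^t$ is revealed, and the learner flips weights one
at a time until $h^t>0$. As in Ref.~\cite{HZ}, the learner may consult earlier
patterns and use random numbers, but it does not see later patterns. We say
that it \emph{retains $M$ patterns} if, at every moment of every step $t$,
\begin{equation}
 h^\mu>0\qquad\text{for all }\mu\text{ with }\max(0,t-M)<\mu<t .
\end{equation}
For $T=M$ nothing is ever forgotten, and this is the rule obeyed by SWF.

Let $h_t$ be the field of pattern $t$ on arrival. A flip changes a field by
$2$, so step $t$ needs at least
\begin{equation}\label{eq:k}
 k_t=\tfrac12(1-h_t)_+
\end{equation}
flips, where $x_+=\max(x,0)$. We call the walk \emph{shortest} if it learns
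each pattern $t$ with exactly $k_t$ flips. For any learner, conditionally on
the past, $h_t$ is a sum of $N$ independent uniform signs. The $k_t$ are
therefore independent, their law does not depend on the learner, and
$\E k_t=(1+o(1))\sqrt{N/(8\pi)}$.

Throughout, $L=\ln N$, $d_H$ counts differing coordinates, and $\|\cdot\|$ is
the Euclidean or operator norm. ``With high probability'' (w.h.p.) means with
probability $1-o(1)$, and inequalities are meant for large $N$. Arithmetic
operations on reals and draws of Gaussian variables count as unit steps. We use
the following results.

\emph{Regular densities.} Following Ref.~\cite{ZS}, call $\beta$ regular if the
following holds for every $\eta>0$. Let $G$ be a $\lfloor\beta n\rfloor\times n$
matrix of independent standard Gaussians. There are a randomized
polynomial-time algorithm $\cA$ and a map $F$ into $\mathbb{R}^n$ such that
w.h.p.
\begin{equation}
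 \cA(G)\in\{\pm1\}^n,\qquad G\cA(G)\ge0,\qquad
 \|\cA(G)-F(G)\|\le\eta\sqrt n .
\end{equation}
The map $F$ may use auxiliary randomness independent of $G$ and is normalized
by $\E\|F\|^2=n$. It is $K$-Lipschitz in the Frobenius norm of $G$, with
$K=K(\eta)$ independent of $n$. It need not be efficiently computable. The
supremum of the regular densities is $\areg$, and Theorem 1 of Ref.~\cite{ZS}
gives
\begin{equation}\label{eq:areg}
 0.7624006147\le\areg<0.7624262932 .
\end{equation}

\emph{Rounding.} Put $\varphi(x)=\sqrt{x\ln(e/x)}$. On $(0,1]$ this function is
increasing and $\varphi(xy)\le\varphi(x)\varphi(y)$. Given $k\le N$, a point
$y\in[-1,1]^k$ and at most $N$ vectors $a\in[-1,1]^k$, one can find in
polynomial time $z\in\{\pm1\}^k$ with
\begin{equation}\label{eq:round}
 |a\cdot(z-y)|\le C_0\sqrt N\,\varphi(k/N)\qquad\text{for each }a,
\end{equation}
where $C_0$ is an absolute constant. This is Spencer's bound \cite{Spencer}. It
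is obtained by iterating the partial colouring algorithm of Ref.~\cite{LM},
which accepts any starting point, or its deterministic version \cite{LRR}.

\emph{Deviation bounds.} Consider a sum of $k$ terms in $[-1,1]$ that are
independent, or drawn without replacement from a fixed list. By Hoeffding's
inequality \cite{Hoeffding}, it lies within $L\sqrt k$ of its mean except with
probability $2e^{-L^2/2}$. With the same exceptional probability,
$|\xi\cdot v|\le L\|v\|$ when $v$ is independent of the pattern $\xi$.
Polynomially many such bounds hold together w.h.p. Finally, a matrix with $O(n)$
rows and columns, whose entries are independent uniform signs, standard
Gaussians or zeros, has norm $O(\sqrt n)$ both w.h.p. and in every fixed moment
\cite{Vershynin}.

\section{Learning by shortest walks}
\label{sec:walk}

Fix $0<\alpha<\areg$ and $\lambda\ge\alpha$, and let $M=\lfloor\alpha N\rfloor$
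and $T=\lfloor\lambda N\rfloor$. The learner uses constants $b,\rho>0$, chosen
in Sec.~\ref{sec:results}, and the scales
\begin{equation}
 \ell=\lceil L^2\rceil,\quad s=2\lfloor N^{0.1}/2\rfloor+1,\quad
 w=N^{0.46},\quad \tau=N^{0.47},\quad m=\lceil N^{0.54}\rceil .
\end{equation}
The synapses are divided into four groups:
\begin{itemize}
\item two \emph{pools} of $f=\lceil N^{2/3}\rceil$ weights each;
\item $q=\lceil4m/s\rceil$ \emph{Hebbian blocks} of
 $g=\lceil6L\sqrt{sN}\rceil$ weights each, so that $qg=O(LN^{0.99})$;
\item a \emph{repair block} of $r=\lfloor\rho N\rfloor$ weights;
\item a \emph{core} of the remaining $n=(1-\rho-o(1))N$ weights.
\end{itemize}
The weights outside the pools are called \emph{slow}.

The learner computes a \emph{plan} $Y^0,Y^1,\dots$ for the slow weights. The
plan changes by only $o(\sqrt N)$ flips per step and stores each pattern after
a delay of at most $2s$ steps. The actual walk follows the plan using a small
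share of the flips that Eq.~(\ref{eq:k}) forces it to make in any case. It
spends the other flips in the pools, which hold each pattern during the delay.

\emph{The plan.} Before step $1$ the learner draws its own uniform patterns
$\xi^\mu$ for $-M-2m<\mu\le0$. The \emph{window at time $t$} consists of the
patterns $t-M<\mu\le t$. It is always a full random instance, in which real
patterns gradually replace the artificial ones. Lemma~\ref{lem:core} below
supplies core configurations $X^t$ that nearly solve these instances and vary
slowly with $t$.

For $j\ge0$ we define a configuration $Z^j$ of the core and the repair block.
Its window is the one at time $(j-2)m$, and its core part is $X^{(j-2)m}$. By
linear programming we find $y\in[-1,1]^r$ such that $(X^{(j-2)m},y)$ has field
at least $\lceil\frac34b\sqrt N\rceil$ on every pattern of this window. The
repair part of $Z^j$ is the rounding (\ref{eq:round}) of $y$ with respect to
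these patterns.

We join $Z^j$ to $Z^{j+1}$ by repeated halving. Suppose that two configurations
$Z,Z'$ to be joined differ in $k$ places. If $k<N^{1/4}$, flip these places in
any order. Otherwise round the midpoint $(Z+Z')/2$ on these $k$ places, with
respect to the window of $Z^{j+1}$ and the additional vector $Z$. Then join $Z$
to the rounded point and the rounded point to $Z'$. The resulting
$d_H(Z^j,Z^{j+1})$ flips are spread as evenly as possible over the steps
$jm<t\le(j+1)m$. This defines $Y^t$ on the core and the repair block.

The Hebbian blocks of $Y^0$ are random signs. For $j\ge0$, batch $j$ consists
of the patterns $js<\mu\le(j+1)s$. During the $s$ steps after the batch is
complete, block $j\bmod q$ of the plan is overwritten by the coordinatewise
majority of the batch. This is done in a fixed order, at most
$\lceil g/s\rceil$ places per step.

\emph{The walk.} Initially the slow weights equal $Y^0$ and the pools are
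random signs. We call pattern $t$, and step $t$, \emph{easy} if $h_t>4\tau$,
\emph{marginal} if $|h_t|\le4\tau$, and \emph{hard} if $h_t<-4\tau$. The steps
are cut into \emph{rounds}, and a round ends with each hard step. Successive
rounds use the two pools alternately. At the start of a round its pool is put
in a fresh uniformly random order.

The \emph{urgent set} $U_t$ consists of $t$, the earlier marginal patterns of
the current round, and the hard pattern that ended the previous round, if there
is one. When $k_t=0$ nothing is flipped. When $k_t>0$ the learner does the
following.
\begin{enumerate}
\item If $t$ is hard, let $R_t$ be the set of slow synapses $i$ with
 $J_i\ne Y_i^t$ and $Y_i^t=\xi_i^t$. Otherwise let $R_t$ be empty.
\item Scan the pool in its random order, continuing from where the previous
 scan of this round stopped. Flip weight $i$ if $J_i=-\xi_i^\mu$ for all
 $\mu\in U_t$. Stop after $k_t-|R_t|$ flips.
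\item Flip the weights in $R_t$, one at a time.
\end{enumerate}
Every flip raises $h^t$ by $2$, so the walk is shortest whenever these
instructions can be carried out. If they cannot, the learner fails and freezes
its weights. If a linear program in the plan is infeasible, we set $y=0$.

\section{Results}
\label{sec:results}

\begin{theorem}\label{thm:main}
Fix $0<\alpha<\areg$ and $\lambda\ge\alpha$. For suitable constants, the
learner of Sec.~\ref{sec:walk} runs in time polynomial in $N$, and w.h.p. it
learns all $T=\lfloor\lambda N\rfloor$ patterns by a shortest walk while
retaining $M=\lfloor\alpha N\rfloor$ patterns. Its total number of flips is
w.h.p. $(1+o(1))\,T\sqrt{N/(8\pi)}$, and every sequential learner w.h.p. needs
at least $(1-o(1))\,T\sqrt{N/(8\pi)}$ flips.
\end{theorem}

In particular, $\lfloor0.7624N\rfloor$ patterns can be learned by single-weight
flips with no forgetting at any moment. The walk can start from any prescribed
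configuration independent of the patterns. To arrange this, multiply the
weights and the real patterns coordinatewise by a suitable sign vector, which
leaves the law of the patterns unchanged.

We treat the core first, then the plan, and then the walk.

\subsection{A slowly varying core}

The regular algorithms of Ref.~\cite{ZS} require Gaussian patterns. That paper
also gives an algorithm that accepts binary patterns, but leaves its regularity
open. We therefore need a transfer argument.

\begin{lemma}\label{lem:core}
Let $0<\alpha'<\areg$. There is $b\in(0,1]$, depending only on $\alpha'$, with
the following property. Suppose that $M/n$ has a limit in $(0,\alpha']$, and
let $\delta>0$. For $-2m\le t\le T$ one can compute $X^t\in\{\pm1\}^n$ in
polynomial time, from the patterns $\mu\le t$ and private randomness, so that
w.h.p., for all $t$ in this range,
\begin{equation}\label{eq:core}
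 \sum_{t-M<\mu\le t}\bigl(b\sqrt n-\xi^\mu\cdot X^t\bigr)_+^2\le\delta^2n^2,
 \qquad d_H\bigl(X^t,X^{\min(t+m,T)}\bigr)\le\delta n .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Choose a regular $\beta>\alpha'$ and put
$M'=\lfloor\beta n\rfloor$. The constant $\eta>0$ will be taken small at the
end.

\emph{(a) A margin independent of $\eta$.} We recall the rotation argument of
Ref.~\cite{ZS}, because this independence is essential here. Extend an
$M\times n$ Gaussian matrix $G$ by private Gaussian rows to an $M'\times n$
matrix $\tilde G$. Let $v_1$ be the normalized indicator of the first $M$
coordinates and $v_2$ the normalized all-ones vector. Let $O$ be the rotation
in their plane with $Ov_1=v_2$, and let $\Pi$ be a uniform permutation matrix.
Then $\Pi O\tilde G$ is standard Gaussian and independent of $\Pi$. Let $x$ be
the output of the regular algorithm on this matrix, and put
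$y=O\tilde Gx/\sqrt n$.

The entries of $y$ are in uniformly random order, and w.h.p. $y\ge0$ and
$\|y\|^2=O(n)$. Hence their averages over the first $M$ and the last $M'-M$
places are w.h.p. both $\bar y+o(1)$, where $\bar y$ is the overall mean. It
follows that, uniformly in $\mu\le M$,
\begin{equation}
 (Gx)_\mu/\sqrt n=(O^{-1}y)_\mu
 =y_\mu+\bigl(\sqrt{M'/M}-1\bigr)\bar y+o(1).
\end{equation}
A standard Gaussian vector in $\mathbb{R}^{M'}$ has $\ell_1$ norm at most $cM'$
with probability at most $(2ec)^{M'}$. A union bound over the $2^n$ sign
vectors thus gives $\bar y\ge c$ w.h.p., for some $c=c(\beta)>0$. Put
$b=\min\{1,\,c(\sqrt{\beta/\alpha'}-1)/3\}$.

Now draw all the auxiliary randomness once and fix it. Write $\cA(G)=x$, taking
an arbitrary sign vector on failure. Write $F(G)$ for the associated Lipschitz
map, clipped to $[-1,1]^n$; it is still $K$-Lipschitz. By Markov's inequality,
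the fixed randomness is w.h.p. such that, w.h.p. over $G$,
\begin{equation}\label{eq:margin}
 G\cA(G)\ge2b\sqrt n,\qquad\|\cA(G)-F(G)\|\le\eta\sqrt n .
\end{equation}

\emph{(b) A polynomial approximation.} Let $F^{(k)}$ be the component of $F$ of
Hermite degree $k$. The Jacobian of $F$ has rank at most $n$ and norm at most
$K$, so $\sum_kk\,\E\|F^{(k)}\|^2\le K^2n$. With $D=\lceil K^2/\eta^2\rceil$,
the part of degree above $D$ satisfies $\E\|F^{>D}\|^2\le\eta^2n$.

We need a bound of this kind with high probability. Let $\mathcal{T}$ be the
Ornstein--Uhlenbeck operator that multiplies $F^{(k)}$ by $2^{-k}$. It does not
increase Lipschitz constants. Given $\epsilon>0$, the Weierstrass theorem
provides a polynomial $p$ with $|p(2^{-k})-\mathbf{1}_{k>D}|\le\epsilon$ for
all $k\ge0$. Then $\tilde F=p(\mathcal{T})F$ has Lipschitz constant $O(1)$, and
$\E\|\tilde F-F^{>D}\|^2\le\epsilon^2n$. So $\|\tilde F\|$ has mean at most
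$(\eta+\epsilon)\sqrt n$, and variance $O(1)$ by the Gaussian Poincar\'e
inequality. This gives $\E(\|F^{>D}\|/\sqrt n-\eta)_+\le2\epsilon+o(1)$ for
every $\epsilon>0$. Together with Eq.~(\ref{eq:margin}), it shows that the loss
\begin{equation}
 \mathcal{L}(P)=\E\bigl(\|P(G)-\cA(G)\|/\sqrt n-2\eta\bigr)_+
\end{equation}
is $o(1)$ at $P=F-F^{>D}$.

The learner minimizes $\mathcal{L}$ over polynomial maps of degree at most $D$
with $\E P_i^2\le1$ for each $i$. In the Hermite basis this is a convex problem
on a product of unit balls of dimension $n^{O(D)}$, and $F-F^{>D}$ is feasible.
One run of $\cA$ on a simulated Gaussian matrix gives an unbiased subgradient
with second moment $n^{O(D)}$. Projected stochastic subgradient descent with
averaging therefore has expected excess loss at most $1/n$ after polynomially
many iterations \cite{NJLS}. We fix its output $P$, which w.h.p. has
$\mathcal{L}(P)=o(1)$. Then
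\begin{equation}\label{eq:PA}
 \|P(G)-\cA(G)\|\le3\eta\sqrt n\qquad\text{w.h.p. over }G .
\end{equation}

Write $P=\sum_{\mathbf{k}}c_{\mathbf{k}}\prod_eH_{k_e}(G_e)$. Here $e$ runs
over matrix entries, the $H_k$ are the orthonormal Hermite polynomials, and
$c_{\mathbf{k}}\in\mathbb{R}^n$. The influence of $e$ is
$\Inf_e=\sum_{\mathbf{k}:k_e>0}\|c_{\mathbf{k}}\|^2$, and
$\sum_e\Inf_e\le Dn$.

Let $Q$ be any fixed set of entries of total influence at most $\eta^2n$, and
let $G'$ be $G$ with these entries resampled. Then
$\E\|P(G)-P(G')\|^2\le2\eta^2n$. By Markov's inequality and
Eqs.~(\ref{eq:margin}) and (\ref{eq:PA}), $\|F(G)-F(G')\|\le10\eta\sqrt n$ with
probability at least $\frac12-o(1)$. This norm is a $2K$-Lipschitz function of
the underlying Gaussians, so it is w.h.p. at most $11\eta\sqrt n$. Returning to
$P$, we obtain
\begin{equation}\label{eq:PP}
 \|P(G)-P(G')\|\le19\eta\sqrt n\qquad\text{w.h.p., uniformly in }Q .
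\end{equation}

\emph{(c) Binary entries.} Call a row \emph{heavy} if its total influence
exceeds $n^{1/4}$. Call an entry \emph{frozen} if it lies in a heavy row or has
influence above $n^{-1/12}$. There are at most $Dn^{3/4}$ heavy rows, and any
other row has at most $n^{1/3}$ frozen entries.

Attach to each entry an independent vector $V_e\in\mathbb{R}^D$. It is either
of \emph{Gaussian type}, $(H_1(G_e),\dots,H_D(G_e))$, or of \emph{binary type},
consisting of $D$ independent uniform signs. Both types have mean zero and
identity covariance. Let $P(V)$ be obtained by substituting $V_{e,k}$ for
$H_k(G_e)$, $k\ge1$, and let $A$ be the matrix $(V_{e,1})$. Let $Q$ be as above
and contain no frozen entry. Let $V'$ be $V$ with the vectors in $Q$ replaced
by independent copies.

Mollifying $(\frac32b-y)_+^2$ gives a smooth function $\Psi$ with bounded
second and third derivatives and $(b-y)_+^2\le\Psi(y)\le(2b-y)_+^2$. The
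function $\Psi_0(x)=(x^2-1)^2/(x^2+1)$ also has bounded second and third
derivatives, and lies between $(|x|-1)^2$ and $2(|x|-1)^2$. For
$W=(y,x,x')=(AP(V)/\sqrt n,\,P(V),\,P(V'))$ put
\begin{equation}
 S(W)=\frac1n\Bigl[\sum_\mu\Psi(y_\mu)+\sum_i\Psi_0(x_i)+\|x-x'\|^2\Bigr].
\end{equation}
If all vectors are of Gaussian type, Eqs.~(\ref{eq:margin}), (\ref{eq:PA}) and
(\ref{eq:PP}), with $\|G\|\le3\sqrt n$, give
$S\le(81+18+361)\eta^2<500\eta^2$ w.h.p. We claim that $S\le1000\eta^2$ w.h.p.
when all unfrozen vectors are of binary type.

Let $\Phi=\Gamma\circ S$, where $\Gamma$ is smooth and rises from $0$ to $1$ on
$[500\eta^2,1000\eta^2]$. The function $nS$ is nonnegative with bounded second
and third derivatives, so $\|\nabla S\|^2=O(S/n)$. By the chain rule, the
second and third derivatives of $\Phi$ have norm $O(1/n)$ everywhere.

Change the type of the unfrozen vectors, including the copies in $V'$, one at a
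time. As a function of the vector being changed, at the entry $e=(\mu,i)$, we
have $W=W_0+W_1+W_2$ with $W_k$ homogeneous of degree $k$. Taylor's formula
gives
\begin{equation}
\begin{split}
 \Phi(W)={}&\Phi(W_0)+\nabla\Phi(W_0)\cdot(W_1+W_2)
 +\tfrac12\nabla^2\Phi(W_0)[W_1,W_1]\\
 &+O\bigl(n^{-1}(\|W_1\|^3+\|W_1\|\,\|W_2\|+\|W_2\|^2)\bigr).
\end{split}
\end{equation}
The first line has the same expectation for both types, because it involves
only the first two moments of that vector.

Let $P^e$ be the sum of the terms of $P$ that contain $V_e$, and let $A_0$ be
$A$ with the entry $e$ set to zero. The first component of $W_1$ is
$A_0P^e/\sqrt n$, plus $V_{e,1}(P_i-P_i^e)/\sqrt n$ in place $\mu$. Each of its
other two components is a copy of $P^e$ or zero. The only nonzero coordinate of
$W_2$ is $V_{e,1}P_i^e/\sqrt n$. For a vector that occurs only in $V'$, only
the last component of $W_1$ is present.

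For every mixture of types, $\E\|P^e\|^2=\Inf_e$ and $\E(P_i-P_i^e)^2\le1$. By
hypercontractivity, the fixed moments of a polynomial of bounded degree in
independent signs and Gaussians are controlled by its second moment
\cite{ODonnell}. Minkowski's inequality extends this to norms of vectors of
such polynomials. With $a_e=\Inf_e+1/n$, H\"older's inequality now gives
$\E\|W_1\|^3=O(a_e^{3/2})$ and $\E\|W_2\|^2=O(a_e/n)$. We have
$\sum_ea_e=O(n)$, and $a_e\le2n^{-1/12}$ for unfrozen $e$. The total change in
$\E\Phi$ is therefore
\begin{equation}
 O\Bigl(\frac1n\sum_{e\ {\rm unfrozen}}
 \bigl(a_e^{3/2}+a_e/\sqrt n\bigr)\Bigr)=O(n^{-1/24}),
\end{equation}
which proves the claim.

Let $X$ and $X'$ be the coordinatewise signs of $P(V)$ and $P(V')$. The claim
gives $\|X-P(V)\|^2\le1000\eta^2n$ w.h.p., and the same holds for $V'$, which
has the same law. By the triangle inequality there is an absolute constant $C$
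such that w.h.p.
\begin{equation}\label{eq:XX}
 \|(b\sqrt n-AX)_+\|\le C\eta n,\qquad d_H(X,X')\le C\eta^2n .
\end{equation}

\emph{(d) The stream.} The frozen vectors are of Gaussian type and are drawn
once. Pattern $\mu$ occupies row $\mu\bmod M$ while it is in the window. For an
unfrozen entry in column $i$ of this row, the first coordinate of $V_e$ is
$\xi_i^\mu$ and the others are fresh private signs.

Take $\eta$ small enough that $\eta^2n<M$, and put $t_0=-2m$. Let $t_{l+1}$ be
the largest integer at most $t_l+\eta^2n$ for which the unfrozen entries of the
patterns $t_l<\mu\le t_{l+1}$ have total influence at most $\eta^2n$. A row
contributes at most $n^{1/4}$, so
$t_{l+1}-t_l\ge\lfloor\eta^2n^{3/4}\rfloor>m$. Each interval has length at
least $\eta^2n-1$ or influence at least $\eta^2n-n^{1/4}$. Hence $O(1)$
intervals reach time $T$.

For $t_l\le t<t_{l+1}$, let $X^t$ be the vector $X$ computed from the window at
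time $t_l$. The inputs at consecutive times $t_l$ form a pair $(V,V')$ as in
(c). So w.h.p. Eq.~(\ref{eq:XX}) holds for all $l$, and this gives the second
bound in Eq.~(\ref{eq:core}) for small $\eta$.

For the first bound we split the window at time $t$ into three parts. For a
pattern $\mu\le t_l$ whose row is not heavy, $\xi^\mu\cdot X$ differs from the
corresponding entry of $AX$ by $O(Ln^{1/3})=o(\sqrt n)$, since w.h.p. all
frozen Gaussians are at most $L$ in size. The patterns in heavy rows are
independent of $X$ and contribute $O(n^{7/4})$ to the sum in expectation. The
at most $\eta^2n$ patterns $t_l<\mu<t_{l+1}$ are also independent of $X$, and
by Chebyshev's inequality they contribute at most $4\eta^2n^2$ w.h.p. The sum
is thus at most $(C^2+5)\eta^2n^2$, and a small $\eta$ completes the proof.
\proofend

\subsection{Fields along the plan}

Fix $\alpha'\in(\alpha,\areg)$ and take $b$ from Lemma~\ref{lem:core}. Put
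$C_1=C_0\sum_{i\ge0}\varphi((2/3)^i)$. Choose $0<\rho\le1/10$ so that
$\alpha/(1-\rho)\le\alpha'$ and $C_1\varphi(2\rho)\le b/8$.

\begin{lemma}\label{lem:plan}
If $\delta$ is small enough, then w.h.p., for all $\mu,t,t'$ in
$\{1,\dots,T\}$,
\begin{align}
 d_H(Y^t,Y^{t-1})&\le w, \label{eq:Y1}\\
 \xi^\mu\cdot Y^t&\ge\tfrac13b\sqrt N
   &&\text{if }\mu+2s\le t<\mu+M, \label{eq:Y2}\\
 \xi^\mu\cdot(Y^{t'}-Y^t)&\ge-N^{1/3}
   &&\text{if }\mu\le t\le t'\le\mu+2s. \label{eq:Y3}
\end{align}
\end{lemma}

\noindent\emph{Proof.} \emph{(a) The linear programs are feasible.} This part
follows Sec.~3.1 of Ref.~\cite{ZS}. Let $\Xi$ be the matrix of all real and
artificial patterns, restricted to the repair block. We claim that for some
$\delta_0>0$, w.h.p.
\begin{equation}\label{eq:dual}
 \|\Xi^{\top}v\|_1+\tfrac18b\sqrt N\,\|v\|_1\ge\delta_0N\|v\|
 \qquad\text{for all }v .
\end{equation}
For a fixed unit vector $v$, the $r$ terms $|(\Xi^{\top}v)_i|$ are independent.
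They have second moment $1$ and, by Khintchine's inequality, mean at least
$1/\sqrt2$. The lower-tail bound for nonnegative variables shows that their sum
is below $r/2$ with probability at most $e^{-r/50}$. The map
$v\mapsto\|\Xi^{\top}v\|_1$ is w.h.p. $O(N)$-Lipschitz. At any fixed mesh, the
unit vectors with at most $\theta N$ nonzero entries have a net of size
$e^{O(\theta\ln(1/\theta))N}$. For a small constant $\theta$, a union bound
then gives $\|\Xi^{\top}v\|_1\ge r/4$ for all these sparse vectors.

For a general unit vector, keeping its $\lfloor\theta N\rfloor$ largest entries
changes it by at most $\|v\|_1/\sqrt{\lfloor\theta N\rfloor}$ in norm. So for a
small constant $c$, either $\|v\|_1\ge c\sqrt N$ or
$\|\Xi^{\top}v\|_1\ge r/8$. This proves Eq.~(\ref{eq:dual}).

Take $\delta=\min(\delta_0,\rho)$. Let $u_\mu=(b\sqrt n-\xi^\mu\cdot X^t)_+$ in
the window at time $t$, and $u_\mu=0$ outside it. By Lemma~\ref{lem:core},
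$\|u\|\le\delta_0N$. Some $y\in[-1,1]^r$ satisfies
$\Xi y\ge u-\frac18b\sqrt N$. Otherwise, separation would give $v\ge0$ with
$\|\Xi^{\top}v\|_1<v\cdot u-\frac18b\sqrt N\|v\|_1$, contrary to
Eq.~(\ref{eq:dual}). Since $n\ge0.8N$ and $\sqrt{0.8}-\frac18>\frac34$, all the
linear programs are feasible. After rounding, $Z^j$ has field at least
$\frac58b\sqrt N$ on its window.

We also have $d_H(Z^j,Z^{j+1})\le\delta n+r\le2\rho N$. The plan therefore
makes at most $\lceil2\rho N/m\rceil+\lceil g/s\rceil\le w$ flips per step,
which is Eq.~(\ref{eq:Y1}).

\emph{(b) The connecting paths.} Suppose a segment of length $k\ge N^{1/4}$ is
halved. Equation~(\ref{eq:round}) for the additional vector $Z$ shows that both
halves have length at most $k/2+O(\sqrt{kL})\le2k/3$. At depth $i$ of the
recursion, the new point thus has fields within
$C_0\sqrt N\varphi(2\rho(2/3)^i)$ of the averages of the fields at its two
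endpoints. Summing over depths, every point $Z$ of the path from $Z^j$ to
$Z^{j+1}$ satisfies
\begin{equation}\label{eq:path}
 \xi^\mu\cdot Z\ge\min(\xi^\mu\cdot Z^j,\ \xi^\mu\cdot Z^{j+1})
 -\tfrac18b\sqrt N-2N^{1/4}
\end{equation}
for all $\mu$ in the window of $Z^{j+1}$. The whole path is independent of the
patterns $\mu>(j-1)m$.

\emph{(c) The Hebbian blocks.} Their contribution to $\xi^\mu\cdot Y^t$ is a
sum of $qg$ independent signs. A term has mean
$2^{1-s}\binom{s-1}{(s-1)/2}\ge1/\sqrt{2s}$ if its place holds the majority of
the batch containing $\mu$, and mean zero otherwise. The deviation is w.h.p. at
most $L\sqrt{qg}=o(\sqrt N)$, so the contribution is always at least
$-o(\sqrt N)$. For $\mu+2s\le t\le\mu+4m$ a whole block holds that majority,
and the contribution is at least $g/\sqrt{2s}-o(\sqrt N)\ge4L\sqrt N$.

\emph{(d) The total field.} Let $\mu+2s\le t<\mu+M$ and $jm<t\le(j+1)m$. If
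$\mu\le(j-2)m$, then $\mu$ lies in the windows of both $Z^j$ and $Z^{j+1}$. By
Eq.~(\ref{eq:path}) and (c), its field is at least
$\frac12b\sqrt N-o(\sqrt N)$.

If $\mu>(j-2)m$, then $t<\mu+3m$ and the Hebbian blocks contribute at least
$4L\sqrt N$. The other slow weights contribute at least $-2L\sqrt N$. For
$\mu>(j-1)m$ this follows from independence. For $\mu\le(j-1)m$ it follows from
Eq.~(\ref{eq:path}), because $Z^j$ is independent of $\xi^\mu$ and $\mu$ lies
in the window of $Z^{j+1}$. This proves Eq.~(\ref{eq:Y2}).

Finally, let $\mu\le t\le t'\le\mu+2s$. At most $2sw$ places are rewritten
between $t$ and $t'$. On the core and the repair block the change is
independent of $\xi^\mu$, since $2s<m$. On the Hebbian blocks the overwritten
values are independent of $\xi^\mu$, so the change of field is a sum of
independent terms in $[-2,2]$ with nonnegative means. Both parts are w.h.p. at
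least $-O(L\sqrt{sw})=-O(LN^{0.28})$, which gives Eq.~(\ref{eq:Y3}).
\proofend

\subsection{Fields along the walk}

\noindent\emph{Proof of Theorem~\ref{thm:main}.} Besides the conclusions of
Lemma~\ref{lem:plan}, we impose three events that hold w.h.p. The argument
after that is deterministic.

\emph{Arrivals.} For all $t$, $k_t\le L\sqrt N$. Any $\ell$ consecutive steps
include at most $60$ marginal steps. For each synapse $i$ and each sign, they
also include a hard step $t$ at which $\xi_i^t$ has that sign.

The first statement is Hoeffding's inequality. Given the past, a step is
marginal with probability $O(\tau/\sqrt N)\le N^{-0.02}$, and it is hard with a
prescribed $\xi_i^t$ with probability at least $1/5$. The other two statements
thus fail with probability at most
$T(\ell N^{-0.02})^{61}+2NT(4/5)^\ell=o(1)$. Consequently a round has at most
$\ell$ steps, at most $61$ of them make flips, and $|U_t|\le62$.

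\emph{Unseen patterns.} The \emph{pool field} of pattern $\nu$ is the sum of
$J_i\xi_i^\nu$ over one pool. Initially, and at the end of every step $t<\nu$,
both pool fields of $\nu$ are at most $L\sqrt f$ in size. This holds by
independence.

\emph{Scans.} For each $u\ge1$, consider the pool not used by the round
containing step $u$. Let $z$ be its state just before step $u$, and draw in
advance the order that it will receive if $u$ is hard. For $u=0$, take the
initial state and order of the first pool. In either case $z$, the order and
the real patterns $\mu\ge u$ are independent. This independence is the reason
for having two pools.

Let $U$ be a set of between $1$ and $62$ real patterns in $[u,u+\ell]$, and let
$\nu\notin U$ be any other real pattern. Let $I$ be a set of at most
$L^2\sqrt N$ synapses occupying a fixed interval of ranks in the order. Put
$\cC=\{i\in I:\ z_i=-\xi_i^\mu\text{ for all }\mu\in U\}$. We require, for all
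these polynomially many choices,
\begin{equation}\label{eq:scan}
 \Bigl||\cC|-2^{-|U|}|I|\Bigr|\le L\sqrt{|I|},\qquad
 \Bigl|\sum_{i\in\cC}z_i\xi_i^\nu
   -2^{-|U|}|I|\,\frac{z\cdot\xi^\nu}{f}\Bigr|\le2L\sqrt{|I|}.
\end{equation}
Given $z$ and $\xi^\nu$, the set $I$ is a sample without replacement from the
pool. Given $I$ as well, its elements belong to $\cC$ independently with
probability $2^{-|U|}$. Hoeffding's inequality at these two stages shows that
Eq.~(\ref{eq:scan}) holds w.h.p.

\emph{(a) The instructions can be carried out.} Suppose they have been carried
out before step $t$. Consider a slow synapse $i$ whose planned value is
constant from time $\max(0,t-\ell)$ to time $t$. If $t\le\ell$, the weight has
had that value from the start. Otherwise some hard step $u\in[t-\ell,t-1]$ has
$\xi_i^u=Y_i^u$, and the weight has had that value since the end of step $u$.
By Eq.~(\ref{eq:Y1}), throughout step $t$ the slow weights satisfy
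\begin{equation}\label{eq:lag}
 d_H(J_{\rm slow},Y^t)\le\ell w=o(\tau).
\end{equation}
In particular $|R_t|=o(\tau)$. A hard step has $k_t\ge2\tau$, so it calls for
at least $\tau$ flips in the pool.

Within a round the scan never returns to a synapse. The weights that it
examines therefore still have their values $z$ from the start of the round. By
Eq.~(\ref{eq:scan}) with $U=U_t$, the next $\lfloor L^2\sqrt N\rfloor$ synapses
include at least $L\sqrt N\ge k_t$ that qualify. A round thus scans at most
$61L^2\sqrt N<f/2$ synapses, and the pool is not exhausted. By induction, the
walk is completed and is shortest.

\emph{(b) The pools do little harm to any pattern.} Consider a moment of step
$t$ at which $k$ pool flips have been made in that step. If $\nu\notin U_t$,
Eq.~(\ref{eq:scan}) shows that the pool field of $\nu$ has changed in this step
by
\begin{equation}\label{eq:change}
 -\frac{2k}{f}\,z\cdot\xi^\nu+\epsilon,\qquad|\epsilon|\le6L^2N^{1/4}.
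\end{equation}
If $\nu\in U_t$, it has changed by $2k$, which is at least
$-2k\,z\cdot\xi^\nu/f$. Put $\Delta=N^{0.26}$ and sum over the at most $61$
steps of a round that make flips. After a total of $k$ pool flips in the round,
the pool field of every real pattern $\nu$ is at least
\begin{equation}\label{eq:contract}
 (1-2k/f)\,z\cdot\xi^\nu-\Delta .
\end{equation}
Let $B=f\Delta/(2\tau)$, so that $L\sqrt f\le B\le N^{0.46}$. A complete round
has $\tau\le k\le f/2$. If $z\cdot\xi^\nu\ge-B$, the quantity
(\ref{eq:contract}) at the end of the round is at least
$-B+2\tau B/f-\Delta=-B$. By induction, every pool field is at least $-B$
between rounds and at least $-B-\Delta$ at all moments.

\emph{(c) Old patterns are retained.} Let $\nu+2s<t<\nu+M$. By
Eqs.~(\ref{eq:Y2}) and (\ref{eq:lag}) and part (b), throughout step $t$,
\begin{equation}
 h^\nu\ge\tfrac13b\sqrt N-2\ell w-2(B+\Delta)>0 .
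\end{equation}

\emph{(d) Recent patterns are retained.} We first show that pattern $\nu$, once
learned, stays correct until it has field at least $2\tau$. An easy pattern has
such a field on arrival. Any other pattern has $h^\nu\ge1$ at the end of its
own step. It is then urgent in all steps up to and including the next hard
step, which comes within $\ell$ steps unless the stream ends first. Slow
weights are flipped only in hard steps, and only after the pool flips. Hence
every flip until the end of that step's pool flips raises $h^\nu$, and there
are at least $\tau$ such flips.

It remains to show that $h^\nu$ loses only $o(\tau)$ from this moment until the
end of step $\nu+2s$. By Eqs.~(\ref{eq:Y3}) and (\ref{eq:lag}), the loss on the
slow weights is at most $N^{1/3}+4\ell w=o(\tau)$.

For the pools we need an upper bound on $z\cdot\xi^\nu$ in
Eq.~(\ref{eq:change}). Before step $\nu$ the pool fields of $\nu$ are at most
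$L\sqrt f$. The pattern is urgent in at most $62$ steps that make flips, and
each adds at most $2L\sqrt N$. By Eq.~(\ref{eq:change}) and part (b), any other
step adds at most $2L\sqrt NB/f+\Delta=O(LN^{0.29})$. So both pool fields stay
below $125L\sqrt N$ until the end of step $\nu+2s$. Using
Eq.~(\ref{eq:change}) again, the total loss in the pools is at most
\begin{equation}
 (2s+1)\Bigl(\frac{250L^2N}{f}+\Delta\Bigr)=O(L^2N^{0.44})=o(\tau).
\end{equation}
Thus $h^\nu$ stays positive. Together with (c), this shows that $M$ patterns
are retained.

All computations take polynomial time, and $Y^t$ uses only patterns revealed
before step $t$. The walk makes $\sum_tk_t$ flips, and any sequential learner
makes at least its own $\sum_tk_t$. For every learner the $k_t$ are independent
with variance $O(N)$, so this sum is w.h.p. $(1+o(1))\,T\sqrt{N/(8\pi)}$.
\proofend

\section{Discussion}
\label{sec:disc}

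We have shown that an Ising perceptron can learn sequentially, by single-weight
flips and without forgetting, at every density below $\areg\approx0.7624$. For
$T=M$, each flip of our walk belongs to the set from which the SWF process of
Ref.~\cite{HZ} chooses at random, and both processes stop as soon as the new
pattern is correct. The decay of capacity with $N$ seen in that work is
therefore not forced by the rules. Neither double flips nor relearning is
needed to avoid it. In the units of Ref.~\cite{HZ}, where $N$ flips take unit
time, our learning time is $(1+o(1))\,\alpha\sqrt{N/(8\pi)}$. This is optimal
even among learners that are free to forget every earlier pattern.

A polynomial-time sequential learner is in particular a polynomial-time solver.
Any increase of the density beyond $\areg$ would thus improve the best known
result for the unrestricted problem, and would contradict the binary-pattern
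analogue of the conjecture of Ref.~\cite{ZS}. Our proof uses only the
definition of $\areg$ and the fact that $\areg<1$. The numerical value comes
from Eq.~(\ref{eq:areg}).

The result is asymptotic. It requires very large $N$ and makes no prediction
for the sizes simulated in Ref.~\cite{HZ}. It is the number of synaptic changes
that is optimal; the computation that selects them takes polynomial time of a
degree that depends on $\alpha$, and it uses the stored patterns. It would be
interesting to know whether a simple local rule for choosing among the
permitted flips can keep a positive density. We have also not determined how
far beyond $\areg$ a sequential learner can go with unlimited computation.

\end{document}
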